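# A direct proof of Zorii's existence theorem for condensers with infinitely many plates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zorii proved that, for a consistent kernel, the minimum energy problem on a condenser with countably many plates, each compact or of finite capacity, has a nonempty and vaguely compact set of solutions. We give a short proof by showing that the sublevel sets of the energy are vaguely compact. Loss of mass at infinity is excluded by one observation: adding two distant charges of equal size doubles the mass, but multiplies the energy norm only by about $\sqrt2$. The proof uses no completeness theorem, no equilibrium measures and no exhaustion by compact condensers. It also works under a weaker hypothesis on the plates.

## 1. The theorem

### Kernels

Let $X$ be a locally compact Hausdorff space. All measures are Radon measures. A positive measure is regarded as a Borel measure that is finite on compact sets and inner regular. *Vague* convergence means convergence on each function in $C_c(X)$.

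The kernel $\kappa:X\times X\to(-\infty,\infty]$ is symmetric, lower semicontinuous and positive definite, and $\kappa\ge0$ unless $X$ is compact. Write

$$U^\nu(x)=\int\kappa(x,y)\,d\nu(y),\qquad \langle\nu,\sigma\rangle=\iint\kappa\,d\nu\,d\sigma,\qquad \|\nu\|^2=\langle\nu,\nu\rangle .$$

The signed measures of finite energy form a vector space $\mathcal E$, on which $\langle\cdot,\cdot\rangle$ is a positive semidefinite scalar product. A measure belongs to $\mathcal E$ exactly when its positive and negative parts do [F1, §3.1]. Let $\mathcal E^+(A)$ be the set of positive measures in $\mathcal E$ supported by the closed set $A$, and let $\mathcal E^+=\mathcal E^+(X)$.

The interior capacity of $E\subset X$ is defined by $1/C(E)=\inf\|\nu\|^2$, the infimum being over probability measures with compact support in $E$. *Nearly everywhere* (n.e.) means outside a set of interior capacity zero.

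We use two standard facts about positive measures ([B, Ch. III–IV], [F1, §1.1 and Lemma 2.2.1]).

* **(V1)** A family whose masses are bounded on each compact set is vaguely relatively compact. The measures supported by a given closed set form a vaguely closed set.
* **(V2)** The maps $\nu\mapsto\|\nu\|^2$ and $\nu\mapsto\int g\,d\nu$, for continuous $g\ge0$, are vaguely lower semicontinuous.

The kernel is *consistent*, in Fuglede's sense, if it has the following property.

* **(C)** If a norm-bounded net $(\nu_s)$ in $\mathcal E^+$ converges vaguely to $\nu$, then $\langle\nu_s,\sigma\rangle\to\langle\nu,\sigma\rangle$ for every $\sigma\in\mathcal E$.

This is condition (C$_2$) of [Z1], one of the two equivalent definitions given there. For the other, see §4.4.

### Condensers

Let $I\subset\{1,2,\dots\}$ be the disjoint union of $I^+$ and $I^-$. A *condenser* is a locally finite family $(A_i)_{i\in I}$ of nonempty closed sets such that the two sets $A^\pm=\bigcup_{i\in I^\pm}A_i$ are disjoint. Fix numbers $a_i>0$ and continuous functions $g_i:X\to(0,\infty)$.

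We consider families $\mu=(\mu^i)_{i\in I}$, where $\mu^i$ is a positive measure supported by $A_i$. They carry the product of the vague topologies, which we again call vague. Put

$$\mu^\pm=\sum_{i\in I^\pm}\mu^i,\qquad R\mu=\mu^+-\mu^- .$$

The sums are locally finite, so the maps $\mu\mapsto\mu^\pm$ are vaguely continuous. Since $A^+\cap A^-=\varnothing$, the measures $\mu^\pm$ are the positive and negative parts of $R\mu$. Define

$$\mathcal A=\Big\{\mu:\ R\mu\in\mathcal E,\ \int g_i\,d\mu^i=a_i\text{ for all }i\Big\},$$

$$\mathcal A_t=\{\mu\in\mathcal A:\ \|R\mu\|\le t\}\quad(0\le t<\infty),\qquad w=\inf_{\mu\in\mathcal A}\|R\mu\| .$$

The *minimizers* are the elements of $\mathcal A_w$.

Throughout we make the standing assumptions of [Z1, §§4.3 and 5.2]:

* The kernel is consistent.
* $\mathcal A\neq\varnothing$, that is, the condenser has positive capacity.
* **(S)** Either $I^-=\varnothing$, or $M:=\sum_i a_i/\inf_{A_i}g_i<\infty$ and $\kappa\le B$ on $A^+\times A^-$ for some $B\in[0,\infty)$.

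**Theorem 1** (Zorii [Z1, Theorem 5.1]). *Suppose that for every $i\in I$:*

(a) *$A_i$ is compact or $C(A_i)<\infty$;*

(b) *$g_i$ is bounded on $A_i$, or $g_i^{r_i}\le U^{\omega_i}$ n.e. on $A_i$ for some $r_i\in(1,\infty)$ and $\omega_i\in\mathcal E$.*

*Then the set of minimizers is nonempty and vaguely compact.*

## 2. Previous work and what is new

For finitely many compact plates and a kernel continuous on $A^+\times A^-$, existence follows from vague compactness and lower semicontinuity (Ohtsuka [O, Theorem 2.30]). The same direct method is used for logarithmic vector problems on unbounded sets [BKMW, HK]. For one closed plate of finite capacity and $g=1$, existence is due to Fuglede [F1, Theorem 4.1].

In the generality of Theorem 1, the simplest proof I know is Zorii's. It has four parts.

1. An exhaustion argument reduces the infimum to families with compactly supported components [Z1, Lemma 4.1].
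2. A strong completeness theorem is proved for the class with $\int g_i\,d\mu^i\le a_i$ [Z1, Theorem 6.1].
3. Minimizing nets are shown to be Cauchy. Their limits, the "extremal measures", are shown to form a compact set by an iterated limit argument [Z1, Lemma 7.1].
4. Extremal measures are shown to have full mass. This uses Fuglede's existence theorem for the equilibrium measures of the sets $A_i\setminus K$, a second Cauchy argument for those measures, and Hölder's inequality [Z1, Lemma 7.2].

The extensions to external fields, constraints and touching plates [Z2, Z3, Z4] also rest on the completeness theorem. The one-plate version [Z5, Theorem 3.1] uses the argument of part 4.

The proof below drops parts 1 and 3. From part 2 it keeps only Zorii's bound on $\|\mu^\pm\|$ and the resulting weak convergence. It replaces part 4 by an elementary lemma about the following quantity. For a closed set $A$, a continuous $g>0$ and a compact set $K\subset X$, put

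$$\tau_K(A,g)=\sup\Big\{\int g\,d\nu:\ \nu\in\mathcal E^+(A),\ \nu(K)=0,\ \|\nu\|\le1\Big\},\qquad \tau(A,g)=\inf_K\tau_K(A,g).$$

Thus $\tau$ measures how much weighted mass a charge of unit energy can carry near infinity. By homogeneity, for $b>0$,

$$\int g\,d\nu\le b\,\tau_K(A,g)\qquad\text{if }\nu\in\mathcal E^+(A),\ \nu(K)=0,\ \|\nu\|\le b. \tag{1}$$

**Theorem 2.** *If $\tau(A_i,g_i)<\infty$ for every $i$, then every $\mathcal A_t$ is vaguely compact. In particular, the set of minimizers is nonempty and vaguely compact.*

Conditions (a) and (b) imply this hypothesis (Lemma 4), so Theorem 2 contains Theorem 1. The hypothesis is strictly weaker than (a) and (b), and it is necessary for the compactness of all the sets $\mathcal A_t$ (§4.1).

The supremum defining $\tau_K$ is an instance of the Choquet–Fuglede energy capacity of a function [F3]. The principle that finite capacity forces small capacity near infinity appears in [Z1, Lemma 7.2] and, in the language of quasicompact sets, in [F3]. What is new here, to my knowledge, is its proof directly from (C) in Lemma 3, the resulting short proof of Theorem 1, and the exact compactness criterion for condensers.

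## 3. The proof

**Lemma 3.** *If $\tau(A,g)<\infty$, then $\tau(A,g)=0$.*

*Proof.* Suppose not. Multiplying $g$ by a constant, we may assume $\tau(A,g)=1$. Fix a compact set $L$ with $\tau_L(A,g)<1.1$. For each compact $K\supset L$ choose $\nu_K\in\mathcal E^+(A)$ with

$$\nu_K(K)=0,\qquad\|\nu_K\|\le1,\qquad\int g\,d\nu_K>0.9 .$$

As $K$ increases, the net $(\nu_K)$ tends vaguely to $0$. By (C), there is a $K$ with $\langle\nu_K,\nu_L\rangle\le1/8$. The measure $\nu=\nu_K+\nu_L$ then satisfies $\nu(L)=0$ and $\|\nu\|^2\le2+1/4=1.5^2$. Now (1) gives

$$1.8<\int g\,d\nu\le1.5\cdot1.1=1.65,$$

a contradiction. ∎

**Proof of Theorem 2.** Let $(\mu_s)$ be a net in $\mathcal A_t$. We find a subnet that converges in $\mathcal A_t$.

*Step 1: a limit.* For compact $K\neq\varnothing$ we have $\mu_s^i(K)\le a_i/\min_Kg_i$. By (V1) and Tychonoff's theorem, we may pass to a subnet that converges vaguely to a family $\mu$, with $\mu^i$ supported by $A_i$. By (V2), $\int g_i\,d\mu^i\le a_i$.

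*Step 2: its energy.* By (S), the mutual energy $\langle\mu_s^+,\mu_s^-\rangle$ is $0$ if $I^-=\varnothing$. Otherwise it is at most $BM^2$, because $\mu_s^\pm(X)\le M$. Hence there is a $b>0$ such that

$$\|\mu_s^+\|^2+\|\mu_s^-\|^2=\|R\mu_s\|^2+2\langle\mu_s^+,\mu_s^-\rangle\le b^2\qquad\text{for all }s .$$

Since $\mu_s^\pm\to\mu^\pm$ vaguely, (V2) gives $\mu^\pm\in\mathcal E^+$, and (C) gives

$$\langle R\mu_s,\sigma\rangle\to\langle R\mu,\sigma\rangle\qquad(\sigma\in\mathcal E). \tag{2}$$

Taking $\sigma=R\mu$ and using the Cauchy–Schwarz inequality, we get $\|R\mu\|^2\le t\|R\mu\|$. Thus $\|R\mu\|\le t$.

*Step 3: its masses.* Fix $i$. If $X$ is compact, then $g_i\in C_c(X)$, so $\int g_i\,d\mu^i=a_i$. Otherwise $\kappa\ge0$. Given a compact set $K$, choose $\varphi\in C_c(X)$ with $0\le\varphi\le1$ and $\varphi=1$ on $K$. The measure $(1-\varphi)\mu_s^i$ gives no mass to $K$. It is dominated by $\mu_s^+$ or by $\mu_s^-$, so its norm is at most $b$. By (1),

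$$\int g_i\,d\mu^i\ \ge\ \int\varphi g_i\,d\mu^i\ =\ \lim_s\int\varphi g_i\,d\mu_s^i\ \ge\ a_i-b\,\tau_K(A_i,g_i).$$

By Lemma 3, $\inf_K\tau_K(A_i,g_i)=0$. Hence $\int g_i\,d\mu^i=a_i$.

So $\mu\in\mathcal A_t$, and $\mathcal A_t$ is compact. Finally, $\mathcal A_w=\bigcap_{t>w}\mathcal A_t$ is a nested intersection of nonempty compact sets in a Hausdorff space. It is therefore nonempty and compact. ∎

To obtain Theorem 1, it remains to check the hypothesis of Theorem 2.

**Lemma 4.** *Conditions (a) and (b) imply $\tau(A_i,g_i)<\infty$.*

*Proof.* We drop the index $i$. If $A$ is compact, then $\tau_A(A,g)=0$. Otherwise $C(A)<\infty$, and $\kappa\ge0$ because $X$ is not compact.

Let $\nu\in\mathcal E^+(A)$ with $\|\nu\|\le1$. If $L$ is compact and $\nu(L)>0$, the probability measure $\nu|_L/\nu(L)$ has energy at most $\nu(L)^{-2}$. The definition of capacity and inner regularity therefore give

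$$\nu(E)\le C(E)^{1/2}\qquad\text{for every Borel set }E. \tag{3}$$

If $g$ is bounded on $A$, this yields $\int g\,d\nu\le C(A)^{1/2}\sup_Ag$.

Suppose instead that $g^r\le U^\omega$ n.e. on $A$. On the Borel set $N=\{x\in A:\ g(x)>1+U^{\omega^+}(x)\}$ we have $g^r\ge g>U^{\omega^+}\ge U^\omega$. So $C(N)=0$, and $\nu(N)=0$ by (3). Hence

$$\int g\,d\nu\le\nu(A)+\langle\omega^+,\nu\rangle\le C(A)^{1/2}+\|\omega^+\| .$$

In both cases the bound is finite and independent of $\nu$. ∎

This completes the proof of Theorem 1.

## 4. Complements

Nothing in this section is needed for Theorems 1 and 2. We show that the hypothesis of Theorem 2 is sharp, and we recover the two other principal theorems of [Z1].

### 4.1. The hypothesis on the plates

Theorem 2 allows plates of infinite capacity. Take $\kappa(x,y)=|x-y|^{-1}$ on $\mathbb R^3$ and $g(x)=(1+|x|)^{-1}$. The uniform probability measure $\omega$ on the unit sphere satisfies $U^\omega=\min(1,|x|^{-1})\ge g$ and $\|\omega\|=1$. So $\int g\,d\nu\le\|\nu\|$ on $\mathcal E^+$, and $\tau(A,g)<\infty$ for every closed set $A$.

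**Proposition 5.** *If every $\mathcal A_t$ is vaguely compact, then $\tau(A_i,g_i)<\infty$ for every $i$.*

*Proof.* Suppose $\tau(A_i,g_i)=\infty$. Then $X$ is not compact, so $\kappa\ge0$. For each compact $K$ there is $\nu_K\in\mathcal E^+(A_i)$ with $\nu_K(K)=0$, $\|\nu_K\|\le1$ and $\int g_i\,d\nu_K>a_i$. Restricting $\nu_K$ to a large compact set and scaling it down, we may assume $\int g_i\,d\nu_K=a_i$.

Fix $\lambda\in\mathcal A$ and replace its $i$-th component by $\nu_K$. This gives a net in $\mathcal A_t$, where $t=\|R\lambda\|+\|\lambda^i\|+1$. Its vague limit has $i$-th component $0$, so $\mathcal A_t$ is not closed. ∎

### 4.2. Exhaustion by compact condensers

Let $\mathbf K=(K_i)_{i\in I}$ range over the families of nonempty compact sets $K_i\subset A_i$, directed by inclusion. The following contains [Z1, Theorem 5.2].

**Corollary 6.** *Assume $\tau(A_i,g_i)<\infty$ for all $i$. For all sufficiently large $\mathbf K$, the problem on $\mathbf K$ has a minimizer $\lambda_{\mathbf K}$. For any choice of these minimizers, the net $(\lambda_{\mathbf K})$ has vague cluster points, all of which lie in $\mathcal A_w$. Moreover, $\|R\lambda_{\mathbf K}-R\lambda\|\to0$ for every $\lambda\in\mathcal A_w$.*

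*Proof.* Fix $\lambda\in\mathcal A_w$ and $\varepsilon>0$. We first find $\sigma\in\mathcal A_{w+\varepsilon}$ with compactly supported components, by truncating and renormalizing as in [Z1]. If $X$ is compact, take $\sigma=\lambda$. Otherwise $\kappa\ge0$. For large compact $K_i\subset A_i$ put

$$c_i=a_i\Big/\int_{K_i}g_i\,d\lambda^i,\qquad\sigma^i=c_i\lambda^i|_{K_i},\qquad\rho^i=(c_i-1)\lambda^i+\lambda^i|_{X\setminus K_i}.$$

As $K_i$ increases, $c_i\downarrow1$ and $\lambda^i|_{K_i}\to\lambda^i$ vaguely. By (V2),

$$\big\|\lambda^i|_{X\setminus K_i}\big\|^2\le\|\lambda^i\|^2-\big\|\lambda^i|_{K_i}\big\|^2\to0 .$$

So we can choose $K_i$ with $\|\rho^i\|\le2^{-i}\varepsilon$. The locally finite sum $\rho=\sum_i\rho^i$ has $\|\rho\|\le\varepsilon$, by the triangle inequality and (V2). Since $|R\sigma-R\lambda|\le\rho$ and $\kappa\ge0$, the measure $R\sigma-R\lambda$ lies in $\mathcal E$ and has norm at most $\varepsilon$. Hence $\sigma\in\mathcal A_{w+\varepsilon}$.

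This $\sigma$ is admissible for all large $\mathbf K$, and (S) passes to $\mathbf K$. By Theorem 2 applied to $\mathbf K$, a minimizer $\lambda_{\mathbf K}$ exists, and it lies in $\mathcal A_{w+\varepsilon}$. Thus the net eventually lies in each of the compact sets $\mathcal A_{w+\varepsilon}$, which proves the claims about cluster points.

Finally, $(\lambda_{\mathbf K}+\lambda)/2\in\mathcal A$, so the parallelogram law gives

$$\|R\lambda_{\mathbf K}-R\lambda\|^2\le2\|R\lambda_{\mathbf K}\|^2-2w^2\to0 .\qquad∎$$

### 4.3. Strong completeness

Define $\mathcal A^{\le}$ like $\mathcal A$, but with the conditions $\int g_i\,d\mu^i\le a_i$. Give it the semimetric $\|R\mu-R\mu'\|$. The following is [Z1, Theorem 6.1], with essentially the original proof. It needs no hypothesis on $\tau$.

**Corollary 7.** *Every Cauchy net $(\mu_s)$ in $\mathcal A^\le$ has a vague cluster point. Each such point $\mu$ lies in $\mathcal A^\le$ and satisfies $\|R\mu_s-R\mu\|\to0$.*

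*Suppose also that $\|\cdot\|$ is a norm, that the plates are pairwise disjoint, and that $\|R\mu_s-R\mu_0\|\to0$ for a family $\mu_0$ with $R\mu_0\in\mathcal E$. Then $\mu_0\in\mathcal A^\le$ and $\mu_s\to\mu_0$ vaguely.*

*Proof.* A tail of the net is bounded, and Steps 1 and 2 apply unchanged to bounded nets in $\mathcal A^\le$. So cluster points exist, each cluster point $\mu$ lies in $\mathcal A^\le$, and (2) holds along a subnet $(\mu_u)$ converging to $\mu$. Therefore

$$\|R\mu_s-R\mu\|^2=\lim_u\langle R\mu_s-R\mu_u,\ R\mu_s-R\mu\rangle .$$

It follows that $\|R\mu_s-R\mu\|\le\liminf_u\|R\mu_s-R\mu_u\|$, which tends to $0$ with $s$.

Under the extra assumptions, $R\mu=R\mu_0$, and hence $\mu=\mu_0$. By Step 1 the net lies in a vaguely compact set. It has only one cluster point, so it converges to that point. ∎

### 4.4. The two definitions of consistency

The other definition of consistency in [Z1] is:

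* **(C$_1$)** Every Cauchy net in $\mathcal E^+$ converges in norm to each of its vague cluster points.

Its equivalence with (C) is due to Fuglede [F1, F2], and [Z1] uses both forms. We have used only (C). For a reader who starts from (C$_1$), here is a proof that it implies (C), by the usual device of convex combinations.

Let $\nu_s\to\nu$ vaguely, with $\nu_s\in\mathcal E^+$ and $\|\nu_s\|\le b$. Then $\nu\in\mathcal E^+$ by (V2). If (C) fails for this net, then after passing to a subnet there are $\sigma\in\mathcal E$ and $\varepsilon>0$ with $\langle\nu_s-\nu,\sigma\rangle\ge\varepsilon$ for all $s$.

Let $H_s$ be the convex hull of $\{\nu_u:u\ge s\}$. The numbers $d_s=\inf_{\eta\in H_s}\|\eta\|^2$ increase to some $d\le b^2$. Choose $\eta_{s,n}\in H_s$ with $\|\eta_{s,n}\|^2\le d+1/n$. By the parallelogram law, two terms with indices beyond $(s,n)$ have squared distance at most $4(d+1/n-d_s)$. So the net $(\eta_{s,n})$ is Cauchy.

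This net converges vaguely to $\nu$, because the vague topology is locally convex. By (C$_1$) it converges to $\nu$ in norm. This contradicts $\langle\eta_{s,n}-\nu,\sigma\rangle\ge\varepsilon$. ∎
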